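\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}

\title[P\'olya's problem and Pfaffian numbers]{P\'olya's problem and the growth of Pfaffian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

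\begin{document}

\begin{abstract}
The Pfaffian number of a graph is the least number of orientations whose Pfaffians have the perfect matching polynomial in their linear span.
We show that it does not grow factorially: for every graph with $2n$ vertices it is at most $2^{O(n\sqrt{\log n})}$.
In particular, the permanent of a generic $n\times n$ matrix is a linear combination of $n^{o(n)}$ determinants, each obtained by changing the signs of some entries.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{signed determinant} of the generic matrix $X=(x_{ij})_{i,j=1}^n$ is a polynomial $\det(E\circ X)$,
where $E$ is a matrix with entries $\pm1$ and $\circ$ is the entrywise product.
For $n=2$ the permanent is a signed determinant:
\[
  \per\begin{pmatrix} x_{11}&x_{12}\\ x_{21}&x_{22}\end{pmatrix}
  =\det\begin{pmatrix} x_{11}&-x_{12}\\ x_{21}&x_{22}\end{pmatrix}.
\]
P\'olya \cite{Polya} and Szeg\H{o} \cite{Szego} observed that this fails for all $n\geq3$.
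The permanent is always a linear combination of signed determinants, however, and one may ask how many are needed.

The same question makes sense for any simple graph $G$ with $2n$ vertices.
Attach a variable $x_e$ to each edge.
The \emph{perfect matching polynomial} of $G$ is $P_G=\sum_M\prod_{e\in M}x_e$, where $M$ runs over the perfect matchings.
An orientation $D$ of $G$ defines a skew-symmetric matrix $A_D$, whose $(u,v)$ entry is $x_{uv}$ if there is an edge directed from $u$ to $v$, and is zero if $u$ and $v$ are not adjacent.
The \emph{Pfaffian number} $\pf(G)$ is the least $r$ such that
\[
  P_G=c_1\Pf(A_{D_1})+\dotsb+c_r\Pf(A_{D_r})
\]
for some orientations $D_i$ and rational numbers $c_i$.
Allowing real or complex $c_i$ gives the same number.
For the complete bipartite graph, $\pf(K_{n,n})$ is the number of signed determinants needed for the permanent.

Kasteleyn \cite{Kasteleyn} proved that one Pfaffian suffices for a planar graph.
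He also stated that $4^g$ suffice for a graph on the orientable surface of genus $g$,
and this was proved by Galluccio and Loebl \cite{GL} and by Tesler \cite{Tesler}.
For dense graphs the genus bound is weak, since $K_{n,n}$ has genus about $n^2/4$.
The determinant formula of Houston, Goucher and Johnston \cite{HGJ} does better.
It implies $\pf(K_{n,n})\leq 2^nB_n$, where $B_n$ is the Bell number (see Remark~\ref{rem: tensor}), but this is still $n^{(1-o(1))n}$.
Lower bounds are recent.
Junchaya, Miranda and Lucchesi \cite{JML} showed that Pfaffian numbers are unbounded,
and Pant and Singh \cite{PS} obtained exponential lower bounds.
These results leave the following question open.

\begin{problem}\label{problem: growth}
Does the largest Pfaffian number of a graph with $2n$ vertices grow factorially?
That is, is it at least $n^{cn}$ for some $c>0$ and all large $n$?
\end{problem}

If the coefficients are required to be of moderate size, then the answer is yes, for a simple reason.

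\begin{prop}\label{prop: coefficients}
If $\per X=\sum_i c_i\det(E_i\circ X)$ with $\pm1$ matrices $E_i$ of size $n$, then $\sum_i|c_i|\geq(\sqrt n/\ee)^n$.
\end{prop}

Thus a formula whose coefficients have absolute value at most $2^{O(n)}$ has at least $n^{(1/2-o(1))n}$ terms.
This applies to the formulas coming from surfaces, where the coefficients are $\pm2^{-g}$ \cite{CR}.
Nevertheless, the answer to Problem~\ref{problem: growth} is no.

\begin{thm}\label{thm: main}
Every graph $G$ with $2n$ vertices satisfies
\[
  \pf(G)\leq\pf(K_{2n})\leq 2^{(2\sqrt3+o(1))\,n\sqrt{\log n}}.
\]
More precisely, if $h\geq1$ and $k\geq2$ are integers and $n\leq N=k^h$, then
\begin{equation}\label{eq: explicit}
  \pf(K_{2n})\leq\bigl(160\cdot2^h\,h^3k^3\log k\bigr)^N .
\end{equation}
\end{thm}

\begin{cor}\label{cor: permanent}
The $n\times n$ permanent is a linear combination of $2^{O(n\sqrt{\log n})}=(n!)^{o(1)}$ signed determinants.
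\end{cor}

Theorem~\ref{thm: main} says something even for rather sparse graphs.

\begin{example}
A $\Delta$-regular bipartite graph $G$ with $2n$ vertices has $m\geq(\Delta/\ee)^n$ perfect matchings,
by the theorem of Egorychev \cite{Egorychev} and Falikman \cite{Falikman}.
Hence $\pf(G)\leq m^{o(1)}$ whenever $\log\Delta/\sqrt{\log n}\to\infty$.
For instance, this holds if $\Delta\geq n^{\delta}$ for a fixed $\delta>0$.
\end{example}

We do not determine the order of $\log\pf(K_{2n})$.
The gap between $n$ and $n\sqrt{\log n}$ remains, see Section~\ref{sect: questions}.

The proof rests on a formula for the sign of a permutation.
The signs are the coefficients of a Vandermonde determinant $V$ of $N$ points in $h$-dimensional space, and we write
\[
  V=V^2\cdot V^{-1}.
\]
Each factor is a short sum of products of functions of the individual points.
For $V^2$ this is because it is symmetric and uses few exponents, and the cost is about $2^h$ per point.
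For $V^{-1}$, expanded around a grid of side $k$, it follows from MacMahon's Master Theorem, and the cost is about $hk$ per point.
The resulting formula involves integers with only $O(h^2k^2\log k)$ binary digits.
This is few enough that we can replace every digit by a sign.

\begin{remark}
Graphs with Pfaffian number one are called \emph{Pfaffian}.
The bipartite ones were characterized by Robertson, Seymour and Thomas \cite{RST} and by McCuaig \cite{McCuaig}.
Graphs with $\pf(G)\leq r$ are called \emph{$r$-Pfaffian} by Norine \cite{Norine}, who studied small values of $r$.
For the polynomial of even subgraphs, Loebl and Masbaum \cite{LM} proved that the corresponding genus bound is optimal.

Several ingredients of our proof are known.
Squared Vandermonde determinants are used to remove signs by Brand, Dell and Husfeldt \cite{BDH},
and Pratt \cite{Pratt} uses the small number of variables in the associated Hankel determinant to bound its Waring rank.
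Replacing a division by a truncated power series is Strassen's technique \cite{Strassen}.
Extracting a coefficient by finite differences is the idea behind Ryser's formula for the permanent \cite{Ryser}.
Proposition~\ref{prop: coefficients} uses Hadamard's inequality in the same way as Derksen's computation of the nuclear norm of the determinant \cite{Derksen}.
\end{remark}

\begin{notation}
Logarithms are to base $2$, and $\ee$ is Euler's number.
We write $[n]=\{1,\dotsc,n\}$, and $\Sym_n$ is the symmetric group.
The coefficient of a monomial $z^m$ in a polynomial $f$ is $[z^m]f$.
If $M$ is a perfect matching, then $M(v)$ is the vertex matched to $v$.
\end{notation}

\subsection{Outline of paper}

Proposition~\ref{prop: coefficients} is proved just below.
Section~\ref{sect: background} restates the definition of the Pfaffian number and recalls the facts we need about polynomials.
The formula for the sign of a permutation is the subject of Section~\ref{sect: sign},
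and Theorem~\ref{thm: main} is deduced from it in Section~\ref{sect: pfaffian}.
Section~\ref{sect: generalizations} treats entries other than $\pm1$, graphs which are close to a surface, and positive characteristic.

\subsection{Size of the coefficients}

\begin{proof}[Proof of Proposition~\ref{prop: coefficients}]
Set every $x_{ij}$ equal to $1$.
Hadamard's inequality gives $|\det E_i|\leq n^{n/2}$, so
\[
  (n/\ee)^n\leq n!=\sum_ic_i\det E_i\leq n^{n/2}\sum_i|c_i|. \qedhere
\]
\end{proof}

\section{Background}\label{sect: background}

\subsection{Orientations and characters}

Let $G$ have vertex set $[2n]$.
Write a perfect matching as $M=\{a_1b_1,\dotsc,a_nb_n\}$ with $a_i<b_i$,
and let $\varepsilon(M)$ be the sign of the permutation $(a_1,b_1,\dotsc,a_n,b_n)$.
This sign does not depend on the order of the edges.

A \emph{character} is a function on the perfect matchings of $G$ of the form
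\[
  \chi_s(M)=\prod_{e\in M}s(e),\qquad s\colon E(G)\to\{1,-1\}.
\]
For a rational-valued function $f$ on the perfect matchings, the \emph{length} $\len(f)$ is the least number of characters of which $f$ is a linear combination.
The constant $1$ is a character, and so is a product of two characters.
Therefore
\begin{equation}\label{eq: length}
  \len(f+g)\leq\len(f)+\len(g),\qquad \len(fg)\leq\len(f)\len(g).
\end{equation}

\begin{lemma}\label{lem: length}
We have $\pf(G)=\len(\varepsilon)$. In particular $\pf(G)\leq\pf(K_{2n})$.
\end{lemma}
\begin{proof}
Given an orientation $D$, let $s(e)=1$ if $e$ is directed from its smaller end to its larger end, and $s(e)=-1$ otherwise.
This is a bijection between orientations and functions $E(G)\to\{1,-1\}$, and
\[
  \Pf(A_D)=\sum_M\varepsilon(M)\chi_s(M)\prod_{e\in M}x_e .
\]
Since $\varepsilon^2=1$, the identity $P_G=\sum_ic_i\Pf(A_{D_i})$ is equivalent to $\varepsilon=\sum_ic_i\chi_{s_i}$.
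Such an identity for $K_{2n}$ restricts to one for $G$.
\end{proof}

\subsection{Interpolation}

We use two standard ways of recovering coefficients from values at small integers.
In both, the coefficients of the polynomial may lie in any $\Q$-vector space.

\begin{lemma}\label{lem: simplex}
Let $f(w_1,\dotsc,w_m)$ be homogeneous of degree $N\geq1$.
Every coefficient of $f$ is a rational linear combination of the values of $f$ at the $\binom{m+N-1}{N}$ points $w\in\Z_{\geq0}^m$ with $w_1+\dotsb+w_m=N$.
\end{lemma}
\begin{proof}
For such a point $\mu$, consider the form
\[
  \prod_{i=1}^m\ \prod_{j=0}^{\mu_i-1}\Bigl(w_i-\frac jN(w_1+\dotsb+w_m)\Bigr)
\]
of degree $N$.
It is nonzero at $\mu$.
It vanishes at each of the other points $w$, because $w_i<\mu_i$ for some $i$.
So the evaluations at these points are linearly independent functionals on the space of rational forms of degree $N$.
Their number is the dimension of that space, so they span its dual.
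\end{proof}

\begin{lemma}\label{lem: box}
Let $f(z_1,\dotsc,z_N)$ be homogeneous of degree $dN$. Then
\[
  [z_1^d\dotsm z_N^d]f=\frac1{(d!)^N}\sum_{z\in\{0,\dotsc,d\}^N}f(z)\prod_{i=1}^N(-1)^{d-z_i}\binom d{z_i}.
\]
\end{lemma}
\begin{proof}
The finite difference $\sum_{x=0}^d(-1)^{d-x}\binom dx x^j$ equals $0$ for $j<d$ and $d!$ for $j=d$.
Every monomial of degree $dN$ other than $z_1^d\dotsm z_N^d$ has an exponent smaller than $d$.
\end{proof}

\subsection{MacMahon's Master Theorem}

Let $Y=(Y_{ab})$ be an $N\times N$ matrix over a commutative ring $R$, and let $T=\diag(t_1,\dotsc,t_N)$.
The Master Theorem \cite{MacMahon} is the following identity in $R[[t_1,\dotsc,t_N]]$:
\begin{equation}\label{eq: macmahon}
  \frac1{\det(I-TY)}=\sum_{m\in\Z_{\geq0}^N}t^m\,[z^m]\prod_{a=1}^N\Bigl(\sum_{b=1}^NY_{ab}z_b\Bigr)^{m_a}.
\end{equation}

\begin{lemma}\label{lem: macmahon}
Suppose that, for each $a$, the entries in row $a$ of $Y$ lie in an ideal whose $(d+1)$-st power is zero. Put
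\begin{equation}\label{eq: g}
  g_a(z)=\sum_{m=0}^dz_a^{d-m}\Bigl(\sum_bY_{ab}z_b\Bigr)^m .
\end{equation}
Then $\det(I-Y)$ is invertible in $R$, and its inverse is $[z_1^d\dotsm z_N^d]\prod_ag_a(z)$.
\end{lemma}
\begin{proof}
The terms of \eqref{eq: macmahon} in which some $m_a$ exceeds $d$ are zero.
So $\det(I-TY)$ has an inverse in the polynomial ring $R[t_1,\dotsc,t_N]$, and we may set all $t_a=1$.
Expanding $\prod_ag_a$ and taking the coefficient of $z_1^d\dotsm z_N^d$ gives the same sum over $m\in\{0,\dotsc,d\}^N$.
\end{proof}

\section{A formula for the sign of a permutation}\label{sect: sign}

Throughout this section $h\geq1$ and $k\geq2$ are integers, and
\[
  N=k^h,\qquad d=h(k-1).
\]
Our goal is the following statement.
Both of its bounds are needed for Theorem~\ref{thm: main}.

\begin{prop}\label{prop: sign}
Let $n\leq N$.
There are an integer $r\leq(5\cdot2^hhk)^N$, rational numbers $c_1,\dotsc,c_r$, and functions $v_{s,i}\colon[n]\to\Z$ for $s\in[r]$ and $i\in[n]$, such that
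\begin{equation}\label{eq: sign}
  \sgn\sigma=\sum_{s=1}^rc_s\prod_{i=1}^nv_{s,i}(\sigma(i))\qquad\text{for all }\sigma\in\Sym_n,
\end{equation}
and $|v_{s,i}(j)|\leq k^{8d^2}$ for all $s,i,j$.
\end{prop}

It suffices to treat $n=N$.
For smaller $n$, restrict \eqref{eq: sign} to the permutations fixing $n+1,\dotsc,N$, and absorb the factors $v_{s,i}(i)$ with $i>n$ into $c_s$.
From now on we identify $[N]$ with the grid
\[
  J=\{0,\dotsc,k-1\}^h .
\]

\subsection{The Vandermonde determinant}

For each $a\in J$ let $p_a=(p_{a,1},\dotsc,p_{a,h})$ be a tuple of variables.
For $j\in\Z_{\geq0}^h$ write $p_a^j=\prod_lp_{a,l}^{j_l}$.
Define
\begin{equation}\label{eq: vandermonde}
  V=\det\bigl(p_a^j\bigr)_{a,j\in J}=\sum_{\sigma\in\Sym_N}\sgn\sigma\prod_{a\in J}p_a^{\sigma(a)} .
\end{equation}
This polynomial has degree less than $k$ in each variable.
Let $V_0$ be its value when $p_a=a$ for all $a$.
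The matrix $(a^j)_{a,j\in J}$ is a Kronecker power of an invertible Vandermonde matrix, so $V_0\neq0$.

For $b\in J$ and $p=(p_1,\dotsc,p_h)$, let
\[
  \ell_b(p)=\prod_{l=1}^h\ \prod_{\substack{0\leq c<k\\ c\neq b_l}}\frac{p_l-c}{b_l-c}
\]
be the Lagrange polynomial.
It takes the value $1$ at $b$ and $0$ at the other points of $J$.
For $j\in J$ we have $p^j=\sum_b\ell_b(p)\,b^j$, and hence
\begin{equation}\label{eq: lagrange}
  V=V_0\cdot\det\bigl(\ell_b(p_a)\bigr)_{a,b\in J}.
\end{equation}

\subsection{The square}

Let $\Gamma=\{0,\dotsc,2k-2\}^h$, and let $W$ be the set of $w\in\Z_{\geq0}^\Gamma$ with $\sum_\gamma w_\gamma=N$.
Put
\[
  y_w(p)=\sum_{\gamma\in\Gamma}w_\gamma\,p^\gamma .
\]
Since $|\Gamma|\leq2^hN$, we have
\begin{equation}\label{eq: size of W}
  |W|=\binom{|\Gamma|+N-1}{N}\leq\bigl(\ee(2^h+1)\bigr)^N\leq(5\cdot2^h)^N .
\end{equation}

\begin{lemma}\label{lem: square}
The polynomial $V^2$ is a rational linear combination of the products $\prod_{a\in J}y_w(p_a)$ with $w\in W$.
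\end{lemma}
\begin{proof}
Every monomial of $V^2$ has the form $\prod_ap_a^{\gamma_a}$ with all $\gamma_a\in\Gamma$.
For $\mu\in W$, let $m_\mu$ be the sum of all monomials of this form in which each $\gamma\in\Gamma$ occurs exactly $\mu_\gamma$ times among the $\gamma_a$.
Since $V^2$ is invariant under permutations of the tuples $p_a$, it is a linear combination of the $m_\mu$.
Now regard the $w_\gamma$ as variables.
Then $\prod_ay_w(p_a)$ is homogeneous of degree $N$ in $w$, and $m_\mu$ is its coefficient of $w^\mu$.
Apply Lemma~\ref{lem: simplex}.
\end{proof}

\subsection{The inverse}

Substitute $p_a=a+q_a$, where $q_a=(q_{a,1},\dotsc,q_{a,h})$, and pass to the ring
\[
  R=\Q[\,q_{a,l}:a\in J,\ l\in[h]\,]\big/\bigl\langle\,q_{a,l}^k:a\in J,\ l\in[h]\,\bigr\rangle .
\]
Let $Z=\{0,\dotsc,d\}^J$.
For $a\in J$ and $z\in Z$, define a polynomial in $h$ variables $q=(q_1,\dotsc,q_h)$ by
\[
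  g_{a,z}(q)=\sum_{m=0}^dz_a^{d-m}\Bigl(z_a-\sum_{b\in J}z_b\,\ell_b(a+q)\Bigr)^m ,
\]
with the convention $0^0=1$.

\begin{lemma}\label{lem: inverse}
The image of $V$ in $R$ is invertible.
Its inverse is a rational linear combination of the products $\prod_{a\in J}g_{a,z}(q_a)$ with $z\in Z$.
\end{lemma}
\begin{proof}
Let $Y_{ab}=\delta_{ab}-\ell_b(a+q_a)$.
By \eqref{eq: lagrange} we have $V=V_0\det(I-Y)$.
Since $\ell_b(a)=\delta_{ab}$, the entries in row $a$ of $Y$ lie in the ideal $\langle q_{a,1},\dotsc,q_{a,h}\rangle$.
The $(d+1)$-st power of this ideal is zero in $R$, because $d=h(k-1)$.
Thus Lemma~\ref{lem: macmahon} applies.
The product of the polynomials \eqref{eq: g} is homogeneous of degree $dN$ in $z$, and its value at $z\in Z$ is $\prod_ag_{a,z}(q_a)$.
The claim follows from Lemma~\ref{lem: box}.
\end{proof}

\begin{example}
Take $h=1$ and $k=2$, so that $N=2$, $d=1$ and $R=\Q[q_0,q_1]/\langle q_0^2,q_1^2\rangle$.
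Here $V=1-q_0+q_1$, and
\[
  [z_0z_1]\,\bigl(z_0+q_0(z_0-z_1)\bigr)\bigl(z_1+q_1(z_0-z_1)\bigr)=1+q_0-q_1-2q_0q_1 .
\]
The right side is indeed the inverse of $V$ in $R$.
\end{example}

\subsection{The product}

For a polynomial $f(q)$ in $h$ variables, let $\tau f$ be obtained by deleting all monomials with an exponent at least $k$.
Put $Q=((k-1)!)^h$.
For $a\in J$, $w\in W$ and $z\in Z$, define
\[
  f_{a,w,z}(q)=\tau\bigl(Q^d\,y_w(a+q)\,g_{a,z}(q)\bigr),
  \qquad
  F_{a,w,z}(p)=f_{a,w,z}(p-a).
\]

\begin{lemma}\label{lem: product}
There are rational numbers $c_{w,z}$ such that, as polynomials,
\begin{equation}\label{eq: product}
  V=\sum_{(w,z)\in W\times Z}c_{w,z}\prod_{a\in J}F_{a,w,z}(p_a).
\end{equation}
\end{lemma}
\begin{proof}
Multiply the expressions for $V^2$ and $V^{-1}$ given by Lemmas~\ref{lem: square} and~\ref{lem: inverse}.
This yields an identity
\[
  V=\sum_{w,z}c_{w,z}\prod_af_{a,w,z}(q_a)
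\]
in $R$.
Both sides, as written, are polynomials of degree less than $k$ in each variable $q_{a,l}$.
For the left side this is because translation preserves the degree in each variable.
For the right side it is because the factors involve disjoint sets of variables.
Such polynomials map injectively to $R$, so the identity holds in the polynomial ring.
Finally, substitute $q_a=p_a-a$.
\end{proof}

Write $\|f\|$ for the sum of the absolute values of the coefficients of $f$.
Then $\|fg\|\leq\|f\|\,\|g\|$ and $\|\tau f\|\leq\|f\|$.

\begin{lemma}\label{lem: height}
Each $F_{a,w,z}$ has integer coefficients, and $\|F_{a,w,z}\|\leq k^{8d^2}$.
\end{lemma}
\begin{proof}
Since $\prod_{c\neq b_l}(b_l-c)=\pm\,b_l!\,(k-1-b_l)!$, we have
\[
  Q\,\ell_b(a+q)=\pm\prod_{l=1}^h\binom{k-1}{b_l}\prod_{c\neq b_l}(q_l+a_l-c).
\]
This polynomial has integer coefficients, and each of its $d$ linear factors has norm at most $k$.
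Summing the binomial coefficients gives $\sum_b\|Q\,\ell_b(a+q)\|\leq(2k)^d$.
Also $Q\leq k^d$ and $0\leq z_b\leq d$.
Hence both
\[
  Qz_a\qquad\text{and}\qquad Q\Bigl(z_a-\sum_bz_b\,\ell_b(a+q)\Bigr)
\]
have integer coefficients and norm at most $2d(2k)^d\leq(4k)^d\leq k^{3d}$.
The polynomial $Q^dg_{a,z}$ is a sum of $d+1$ products, each of $d$ such factors.
So it has integer coefficients, and
\[
  \|Q^dg_{a,z}\|\leq(d+1)\,k^{3d^2}\leq k^{3d^2+d}.
\]

Next, $y_w$ has degree at most $2d$ and nonnegative integer coefficients with sum $N\leq k^d$.
As $\|a_l+q_l\|\leq k$, we get $\|y_w(a+q)\|\leq k^{3d}$.
Therefore $f_{a,w,z}$ has integer coefficients and norm at most $k^{3d^2+4d}$.
Its degree is at most $d$, so the substitution $q=p-a$ multiplies the norm by at most $k^d$.
The result follows, since $3d^2+5d\leq8d^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: sign}]
For $s=(w,z)$ and $a,j\in J$, put $v_{s,a}(j)=[p^j]F_{a,w,z}$.
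By \eqref{eq: vandermonde}, comparing the coefficients of $\prod_ap_a^{\sigma(a)}$ in \eqref{eq: product} gives \eqref{eq: sign}.
The values $v_{s,a}(j)$ are integers of the required size by Lemma~\ref{lem: height}.
Finally $|Z|=(d+1)^N\leq(hk)^N$, so \eqref{eq: size of W} gives $|W\times Z|\leq(5\cdot2^hhk)^N$.
\end{proof}

\section{Bounds for the Pfaffian number}\label{sect: pfaffian}

\subsection{From integers to signs}

\begin{lemma}\label{lem: digits}
Let $v$ be a vertex of $G$, let $\varphi$ be an integer-valued function on its neighbours, and put $f(M)=\varphi(M(v))$.
\begin{enumerate}
\item If $\varphi$ takes only the values $0$ and $1$, then $f=\frac12(1-\chi)$ for a character $\chi$. In particular $\len(f)\leq2$.
\item If $|\varphi|\leq2^B$ for an integer $B\geq0$, then $\len(f)\leq B+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $s(vu)=-1$ if $\varphi(u)=1$, and let $s=1$ on all other edges.
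A perfect matching has exactly one edge at $v$, so $\chi_s=1-2f$.

For (2), the values of $\varphi+2^B$ lie between $0$ and $2^{B+1}$.
Their binary expansions give $\varphi=-2^B+\sum_{i=0}^{B+1}2^i\varphi_i$, where each $\varphi_i$ takes the values $0$ and $1$.
By (1), $f$ is a linear combination of the constant character and $B+2$ further characters.
\end{proof}

\begin{remark}\label{rem: tensor}
Any decomposition of the determinant tensor into $r$ decomposable tensors gives an identity of the shape \eqref{eq: sign}.
The decomposition in \cite{HGJ} has $B_n$ terms and uses only vectors with entries $0$ and $1$,
so Lemma~\ref{lem: digits}(1) and \eqref{eq: length} give $\pf(K_{n,n})\leq2^nB_n$.
Ju, Choi and Kim \cite{JCK} recently lowered the number of terms to $B_n-2^{n-1}+n+1$.
A bound on the number of terms alone, however small, would not suffice for our argument.
A general vector of length $n$ is not a combination of fewer than $n$ sign vectors, and this would cost a factor of $n^n$.
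\end{remark}

\subsection{Complete graphs}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Lemma~\ref{lem: length} it is enough to bound $\len(\varepsilon)$ for $K_{2n}$.
Take $r$, $c_s$ and $v_{s,i}$ from Proposition~\ref{prop: sign}, and let $B=\lceil8d^2\log k\rceil$.
Since $d=h(k-1)$, we have
\begin{equation}\label{eq: digits}
  B+3\leq8h^2k^2\log k .
\end{equation}

Let $A=\{a_1<\dotsb<a_n\}$ be a subset of $[2n]$, with complement $\{b_1<\dotsb<b_n\}$.
Let $\eta_A$ be the sign of the permutation $(a_1,b_1,\dotsc,a_n,b_n)$.
Define a function on the neighbours $u$ of $a_i$ by
\[
  \varphi_{A,s,i}(u)=
  \begin{cases}
    v_{s,i}(j)&\text{if $u=b_j$ and $b_j>a_i$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
We claim that every perfect matching $M$ satisfies
\begin{equation}\label{eq: epsilon}
  \varepsilon(M)=\sum_{|A|=n}\eta_A\sum_{s=1}^rc_s\prod_{i=1}^n\varphi_{A,s,i}\bigl(M(a_i)\bigr).
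\end{equation}
Indeed, the product vanishes unless $A$ is the set of smaller ends of the edges of $M$.
For that set $A$, we have $M(a_i)=b_{\sigma(i)}$ for some $\sigma\in\Sym_n$.
By \eqref{eq: sign} the right side is then $\eta_A\sgn\sigma$,
which is the sign of $(a_1,b_{\sigma(1)},\dotsc,a_n,b_{\sigma(n)})$.
This proves the claim.

Each factor in \eqref{eq: epsilon} has length at most $B+3$, by Lemma~\ref{lem: digits}(2).
Using \eqref{eq: length}, \eqref{eq: digits} and $n\leq N$, we obtain
\[
  \pf(K_{2n})\leq\binom{2n}{n}\,r\,(B+3)^n\leq\bigl(4\cdot5\cdot2^hhk\cdot8h^2k^2\log k\bigr)^N ,
\]
which is \eqref{eq: explicit}.

It remains to choose the parameters.
For $n\geq2$ let $L=\log n$, $h=\lceil\sqrt{3L}\,\rceil$ and $k=\lceil n^{1/h}\rceil$.
Then $k\geq2$ and $\log k\leq\sqrt{L/3}+1$.
Since $hn^{-1/h}\to0$, we have
\[
  n\leq N\leq n\,(1+n^{-1/h})^h=(1+o(1))\,n .
\]
Hence
\[
  \log\pf(K_{2n})\leq N\bigl(h+3\log k+O(\log L)\bigr)\leq(2\sqrt3+o(1))\,n\sqrt L . \qedhere
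\]
\end{proof}

Corollary~\ref{cor: permanent} is the case $G=K_{n,n}$, where the Pfaffian of an orientation is a signed determinant, up to sign.

\section{Generalizations and further questions}\label{sect: generalizations}

\subsection{Other entries}

In P\'olya's problem the pair $1,-1$ can be replaced by any two numbers.

\begin{prop}\label{prop: alphabet}
Let $\alpha\neq\beta$ be complex numbers.
The $n\times n$ permanent is a linear combination of at most $2^{(2\sqrt3+o(1))n\sqrt{\log n}}$ determinants $\det(E\circ X)$, where the entries of each $E$ lie in $\{\alpha,\beta\}$.
\end{prop}
\begin{proof}
Keep the notation of the last proof.
As in Lemma~\ref{lem: digits}, each vector $v_{s,i}$ is a linear combination of the all-ones vector $\mathbf 1$ and $B+2$ vectors with entries $0$ and $1$.
A vector $\delta$ of the latter kind is a combination of $\mathbf 1$ and $\alpha\mathbf 1+(\beta-\alpha)\delta$,
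and $\mathbf 1$ is a multiple of $\alpha\mathbf 1$ or of $\beta\mathbf 1$.
So $v_{s,i}$ is a combination of $B+3$ vectors with entries in $\{\alpha,\beta\}$.
Expanding \eqref{eq: sign}, we get
\[
  \sgn\sigma=\sum_Ec_E\prod_{i=1}^nE_{i,\sigma(i)}
\]
with at most $r(B+3)^n$ matrices $E$ of the required kind.
Multiply by $\sgn\sigma\prod_ix_{i,\sigma(i)}$ and sum over $\sigma$.
\end{proof}

Taking $\alpha=0$ and $\beta=1$, we see that no sign changes are needed at all.
The permanent is a combination of $n^{o(n)}$ determinants obtained from $X$ by replacing some entries with zeros.

\subsection{Graphs close to a surface}

Theorem~\ref{thm: main} can be combined with the genus bound.

\begin{prop}\label{prop: apex}
Let $S$ be a set of $t\geq2$ vertices of $G$ such that $G-S$ embeds in the orientable surface of genus $g$.
Suppose that $m$ vertices outside $S$ have a neighbour in $S$. Then
\[
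  \pf(G)\leq4^g\cdot2^{O(t\sqrt{\log t})}\cdot\sum_{j=0}^t\binom mj .
\]
\end{prop}
\begin{proof}
For a perfect matching $M$ let $U(M)=S\cup M(S)$.
This set has at most $2t$ elements, and there are at most $\sum_{j\leq t}\binom mj$ possibilities for it.
Fix one of them, $U$.
We have $U(M)=U$ if and only if $M(v)\in U$ for all $v\in S$ and $M(v)\in S$ for all $v\in U\setminus S$.
By Lemma~\ref{lem: digits}(1), the indicator function of this condition has length at most $4^t$.

If $U(M)=U$, then $M$ is the union of a perfect matching $M'$ of $G[U]$ and a perfect matching $M''$ of $G-U$.
Moreover $\varepsilon(M)=\pm\varepsilon(M')\varepsilon(M'')$, where the vertex sets carry the induced orders and the sign depends only on $U$.
Characters of the two subgraphs extend to $G$ by giving the remaining edges the sign $1$.
So on these matchings $\varepsilon$ agrees with a function of length at most $\pf(G[U])\pf(G-U)$.
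The first factor is $2^{O(t\sqrt{\log t})}$ by Theorem~\ref{thm: main}, and the second is at most $4^g$ by \cite{GL,Tesler}.
Multiply by the indicator function and sum over $U$.
\end{proof}

In particular, if $m=O(t)$, then the vertices of $S$ cost a factor of only $t^{o(t)}$, however large $G$ is.
They may raise the genus by a constant multiple of $t^2$.

\subsection{Other base fields}

We have worked in characteristic zero.
In a fixed odd characteristic $p$ the problem is much easier, for the same reason that the formula of \cite{HGJ} becomes shorter there.
If $\sigma\in\Sym_n$ has $c$ cycles, then $(p-1)^c$ is the number of colourings $x\in[p-1]^n$ which are constant on each cycle. Hence
\[
  \sgn\sigma=(-1)^{n-c}\equiv(-1)^n\sum_{x\in[p-1]^n}\ \prod_{i=1}^n\delta_{x_i,x_{\sigma(i)}}\pmod p .
\]
By the argument of Lemma~\ref{lem: digits}(1), the permanent is then a combination of at most $(2p-2)^n$ signed determinants.
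So a superexponential lower bound over $\Q$, if there is one, cannot be proved by an argument that also works in some fixed odd characteristic.

\subsection{The rate of growth}\label{sect: questions}

Theorem~\ref{thm: main} rules out factorial growth, but it does not match the exponential lower bounds.

\begin{problem}
Is there a constant $C$ such that $\pf(G)\leq C^n$ for every graph $G$ with $2n$ vertices?
\end{problem}

The proof of Theorem~\ref{thm: main} reduces this to the permanent.
Indeed, an expression by $\pf(K_{n,n})$ signed determinants gives \eqref{eq: sign} with all $v_{s,i}(j)=\pm1$.
Then \eqref{eq: epsilon} and Lemma~\ref{lem: digits}(2), with $B=0$, show that
\[
  \pf(K_{n,n})\leq\pf(K_{2n})\leq12^n\pf(K_{n,n}).
\]
We also do not know whether $\log n$ in Theorem~\ref{thm: main} can be replaced by the logarithm of the maximum degree of $G$.

\end{document}
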